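\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A First Moment Proof of Pairing]{A First Moment Proof of the Pairing of Zeros and Critical Points for Random Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{section}{-1}

\begin{abstract}
Let $p_N$ be a degree $N$ polynomial with one zero at a fixed point $\xi$ and the other zeros drawn independently from a bounded density on the Riemann sphere. Hanin proved that, for $\xi$ outside an exceptional set and every $\delta<1$, with probability $1-O(N^{-\delta})$ there is exactly one critical point in a prescribed disk of radius $rN^{-1}$ near $\xi$. We give a short proof of this theorem. Its only probabilistic estimate is an upper bound on the expected modulus of the normalized polynomial, which factors by independence.
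\end{abstract}

\maketitle

\section{Introduction}
This article gives a short proof that a zero of a random polynomial is usually accompanied by a critical point. Two examples show what is at stake. The critical points of $z^N-1$ all sit at the origin, far from every zero. By contrast, $(z-\xi)(z-a)^{N-1}$ has a critical point at $\xi-(\xi-a)/N$, very close to the zero $\xi$. Which behavior should we expect when the zeros other than $\xi$ are independent and random? Hanin \cite{H} showed that it is the second. We explain in \S\ref{S:Mean} that, after normalization, the random polynomial \emph{equals} the second example on average. This observation guides our proofs of his two results, Theorems \ref{T:One} and \ref{T:Many} below.

The pairing was predicted on electrostatic grounds by Dennis and Hannay \cite{DH} and established for Gaussian ensembles in \cite{H1,H2}. For independent zeros, with $\xi$ allowed to lie in the support of their law, we know of three proofs. All of them study the logarithmic derivative, a sum whose terms have random poles and, in general, infinite variance.

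The original proof \cite{H} separates near zeros from far ones, counts zeros at two scales, bounds a conditional second moment, and expands the near field to an order depending on $\delta$. Kabluchko and Seidel \cite{KS} go through a functional central limit theorem. O'Rourke and Williams \cite{OW2} prove a deterministic localization theorem and then verify its hypotheses: bounds on the empirical Cauchy transform, a Lipschitz estimate for it, and a gap between $\xi$ and the other zeros. The last two papers also identify the fluctuations of the critical point, which we do not. Their pairing theorems are stated with probability $1-o(1)$.

We work with the polynomial itself, which has no poles. We never count or exclude zeros near $\xi$, truncate, condition, or estimate a sum of random variables. The proof consists of one expectation, a bound on Taylor coefficients, Markov's inequality, and Rouch\'e's theorem.

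Among related works, we mention \cite{OW1,St} on zeros lying away from the bulk, \cite{PR,K} on the global distribution of critical points, and the recent article \cite{F} on distances between zeros and critical points of $SU(2)$ polynomials.

\section{Acknowledgements}
Theorems \ref{T:One} and \ref{T:Many}, and the use of Rouch\'e's theorem to conclude, are due to Hanin \cite{H}. Bounding each factor of a product by a linear term plus a power, as in Lemma \ref{L:Mean}, is a device from robust mean estimation, due to Catoni \cite{C} and extended to fractional moments in \cite{CJLX}. Moments of order less than two have been used for the present model in \cite{KS,GRS}. Lemma \ref{L:Rigid} is a crude form of known coefficient estimates in the Hardy space $H^1$ (see \cite{BK} for sharp ones), and its proof borrows the standard trick behind the Borel--Carath\'eodory inequality. We have not seen these ideas combined to prove pairing. None of the cited results is used in the proofs.

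\section{Mean Value Interpretation of the Pairing}\label{S:Mean}
This section is motivation only. Write $p_N(z)=(z-\xi)q(z)$, where $q$ has $N-1$ i.i.d.\ zeros $\xi_j$, and put $m=\E[(\xi-\xi_1)^{-1}]$. By independence,
\[
\E\left[\frac{q(\xi+t)}{q(\xi)}\right]=\E\prod_{j=1}^{N-1}\left(1+\frac{t}{\xi-\xi_j}\right)=(1+mt)^{N-1}.
\]
In electrostatic terms, the random zeros act on average like a single charge of size $N-1$ at $a=\xi-1/m$. This is the second example of the Introduction, and it predicts a critical point at $\xi-1/(Nm)$.

Why should the product be close to its mean, which is about $e^{Nmt}$ for $t$ of order $N^{-1}$? Dividing it by this exponential gives an entire function equal to $1$ at the origin. The average modulus of such a function on a circle about the origin is at least $1$, with equality only for the constant function. So it suffices to show that the \emph{expected} average modulus barely exceeds $1$. That expectation again factors by independence.

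\section{Main Result}
We identify $S^2$ with $\C\cup\{\infty\}$, with the metric $2|dz|/(1+|z|^2)$. Let $\mu$ be a probability measure with a bounded density relative to the uniform measure on $S^2$. Its Lebesgue density on $\C$ is then bounded by some $B$. Splitting the integral at $|z-x|=1$ gives, for $\delta\in(0,1)$,
\begin{equation}\label{E:Moment}
\sup_{z\in\C}\int\frac{d\mu(x)}{|z-x|^{1+\delta}}\le M:=1+\frac{2\pi B}{1-\delta}.
\end{equation}
In particular, the functions $x\mapsto(z-x)^{-1}$ are uniformly integrable, so the Cauchy transform
\[
m_\mu(z)=\int\frac{d\mu(x)}{z-x}
\]
is finite and continuous on $\C$. The exceptional set is $S_\mu=\{\infty\}\cup\{z\in\C: m_\mu(z)=0\}$.

\begin{definition}
For $\xi\in\C$, let $p_{N,\xi}(z)=(z-\xi)\prod_{j=1}^{N-1}(z-\xi_j)$, where the $\xi_j$ are independent with law $\mu$.
\end{definition}

For $\xi\notin S_\mu$, the predicted critical point $w_{N,\xi}$ is defined in \cite{H} as the solution near $\xi$ of the averaged equation
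\begin{equation}\label{E:Avg}
\E\left[\frac{p_{N,\xi}'(w)}{p_{N,\xi}(w)}\right]=\frac1{w-\xi}+(N-1)\,m_\mu(w)=0.
\end{equation}
On a small closed disk about $\xi$ where $m_\mu\neq0$, this says $w=\xi-1/((N-1)m_\mu(w))$. For large $N$, Brouwer's theorem gives a solution in the disk, and all solutions there are within $O(N^{-1})$ of $\xi$. We let $w_{N,\xi}$ be any one of them. By continuity of $m_\mu$,
\begin{equation}\label{E:Center}
N(w_{N,\xi}-\xi)\longrightarrow-1/m_\mu(\xi),
\end{equation}
uniformly for $\xi$ in compact subsets of $S^2\setminus S_\mu$. We use nothing else about $w_{N,\xi}$.

\begin{Thm}[One Zero; Theorem 1 of \cite{H}]\label{T:One}
Let $\mu$ have a bounded density on $S^2$, and fix $\xi\in S^2\setminus S_\mu$, $r>0$ and $\delta\in(0,1)$. Let $\Gamma_N$ be the geodesic circle with center $w_{N,\xi}$ and radius $rN^{-1}$. There is $C=C(\mu,\xi,r,\delta)$ such that, for every $N$,
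\[
\Prob\big(p_{N,\xi}\text{ has exactly one critical point inside }\Gamma_N\big)\ge1-CN^{-\delta}.
\]
\end{Thm}

Critical points are counted with multiplicity. Enlarging $C$ makes the bound vacuous for small $N$, so we may always assume that $N$ is large.

\begin{remark}\label{R:Contour}
The assumption $\xi\notin\Gamma_N$ of \cite{H} is not needed. As in \cite[Remark 1]{H}, one may also take for $\Gamma_N$ any simple closed contour around $w_{N,\xi}$ that lies within $O(N^{-1})$ of $\xi$ and on which $|\E[p_{N,\xi}'/p_{N,\xi}]|\ge c_1N$ for a fixed $c_1>0$.
\end{remark}

\begin{remark}
The article \cite{H} uses the coordinate $u=1/z$. With $\phi_\mu$ the Cauchy transform in that coordinate, $-1/u+\phi_\mu(u)=-z^2m_\mu(z)$, so the exceptional sets agree in that chart. Equation \eqref{E:Avg} does not depend on the coordinate. For uniform $\mu$ one has $\phi_\mu(u)=\bar u/(1+|u|^2)$, rather than the value $0$ used in the arXiv version of \cite{H}.
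\end{remark}

\subsection{Generalizations of Theorem \ref{T:One}}
The same proof handles many zeros at once. For a finite set $\Xi_N\subset\C$, let $p_{N,\Xi_N}$ be the monic polynomial of degree $N$ whose zeros are the points of $\Xi_N$ together with $N-|\Xi_N|$ independent points of law $\mu$.

\begin{Thm}[Many Zeros; cf.\ Theorem 2 of \cite{H}]\label{T:Many}
Let $\mu$ be as above. Fix $\alpha\in[0,1)$, $\delta\in(0,1-\alpha)$, $r>0$ and a compact set $K\subset S^2\setminus S_\mu$. Let $\Xi_N\subset K$ consist of at most $N^\alpha$ points at mutual spherical distances at least $N^{-1/2}$. There is $C=C(\mu,K,\alpha,\delta,r)$ such that, with probability at least $1-CN^{-\delta}$, for every $\xi\in\Xi_N$ the polynomial $p_{N,\Xi_N}$ has exactly one critical point inside the geodesic circle with center $w_{N,\xi}$ and radius $rN^{-1}$.
\end{Thm}

\begin{remark}
The spacing assumed in \cite{H} is the larger $N^{-1/2+\ep/2}$. The set $K$ is not named there, but it is implicit in the requirement that $w_{N,\xi}$ be at distance of order $N^{-1}$ from $\xi$. Indeed, by \eqref{E:Center}, $N$ times this distance tends to $2/((1+|\xi|^2)|m_\mu(\xi)|)$, which stays away from $0$ and $\infty$ only when $\xi$ stays away from $S_\mu$.
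\end{remark}

Two further extensions can be read off from \S\ref{S:One}.
\begin{enumerate}
\item If $\Gamma_N$ is centered at $\xi-1/(Nm_\mu(\xi))$, the proof uses only that $m_\mu(\xi)\ne0$ and that $\int|\xi-x|^{-1-\delta}d\mu(x)<\infty$. By Tonelli's theorem, the latter holds at Lebesgue-almost every $\xi$ for \emph{every} probability measure on $\C$, including those with atoms or carried by curves.
\item Taking $\delta=1-1/\log n$ in \eqref{E:Moment} and Lemma \ref{L:Mean} gives $M=O(\log n)$ and $n^{-\delta}=e/n$. The failure probability in Theorem \ref{T:One} is therefore $O(N^{-1}\log N)$.
\end{enumerate}

\section{Proof of Theorem \ref{T:One}}\label{S:One}
Put $n=N-1$, $m=m_\mu(\xi)$ and $Y_j=(\xi-\xi_j)^{-1}$, and use the coordinate $s=n(z-\xi)$. Since $z-\xi_j=(\xi-\xi_j)(1+sY_j/n)$, almost surely
\begin{equation}\label{E:F}
p_{N,\xi}(z)=c\,s\,e^{ms}F(s),\qquad F(s):=e^{-ms}\prod_{j=1}^n\Big(1+\frac{sY_j}{n}\Big),
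\end{equation}
where $c\ne0$ does not depend on $s$. The function $F$ is entire, and $F(0)=1$.

By \eqref{E:Center}, in the coordinate $s$ the circles $\Gamma_N$ converge to the circle with center $-1/m$ and radius $r(1+|\xi|^2)/2$. Hence there are $R,\ep>0$ such that, for large $N$,
\begin{equation}\label{E:Contour}
\Gamma_N\text{ surrounds }-1/m,\qquad\text{and}\qquad |s|\le R,\quad|1+ms|\ge\ep\quad\text{on }\Gamma_N.
\end{equation}
Write $\avg{g}$ for the average of a function $g$ over the circle $|s|=2R$, and set $A(f)=\avg{|f|}$. We give the argument in three steps and then prove its two lemmas.

\subsection*{Step 1} The expectation of $A(F)$ is at most slightly larger than $1$.
\begin{Lem}\label{L:Mean}
$\E[A(F)]\le\exp\big(2M(2R)^{1+\delta}n^{-\delta}\big)=1+O(n^{-\delta})$.
\end{Lem}

\subsection*{Step 2} A function with $f(0)=1$ and $A(f)$ close to $1$ is nearly constant.
\begin{Lem}\label{L:Rigid}
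If $f$ is entire and $f(0)=1$, then $A(f)\ge1$ and
\[
|f(s)-1|+|sf'(s)|\le6\sqrt{A(f)^2-1}\qquad\text{for }|s|\le R.
\]
\end{Lem}

\subsection*{Step 3} Fix $\eta>0$ with $6(1+|m|R)\sqrt{(1+\eta)^2-1}<\ep$. If $f$ is as in Lemma \ref{L:Rigid} and $A(f)\le1+\eta$, then on $\Gamma_N$
\[
\big|e^{-ms}(se^{ms}f)'-(1+ms)\big|=\big|(1+ms)(f-1)+sf'\big|<\ep\le|1+ms|.
\]
By Rouch\'e's theorem, $se^{ms}f$ has exactly one critical point inside $\Gamma_N$. Now take $f=F$. By \eqref{E:F}, the conclusion of Theorem \ref{T:One} can fail only if $A(F)>1+\eta$. Since $A(F)-1\ge0$, Markov's inequality and Lemma \ref{L:Mean} give
\begin{equation}\label{E:Markov}
\Prob\big(A(F)>1+\eta\big)\le\frac{\E[A(F)]-1}{\eta}=O(N^{-\delta}),
\end{equation}
as required.

\begin{proof}[Proof of Lemma \ref{L:Mean}]
Every $a\in\C$ satisfies
\[
|1+a|\le1+\Re a+2|a|^{1+\delta}.
\]
For $|a|\le1$ this follows from $|1+a|\le\frac12(1+|1+a|^2)=1+\Re a+\frac12|a|^2$, and for $|a|\ge1$ from $|1+a|\le1+|a|\le1+\Re a+2|a|$. Take $a=sY_j/n$. Since $\E Y_j=m$, $\E|Y_j|^{1+\delta}\le M$ and $1+x\le e^x$,
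\[
\E\Big|1+\frac{sY_j}n\Big|\le\exp\Big(\frac{\Re(ms)}n+\frac{2M|s|^{1+\delta}}{n^{1+\delta}}\Big).
\]
Multiply these $n$ bounds, using independence. The factor $e^{\Re(ms)}$ cancels $|e^{-ms}|$ and leaves $\E|F(s)|\le\exp(2M|s|^{1+\delta}n^{-\delta})$. Now average over $|s|=2R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Rigid}]
Let $b=\avg{|\Im f|}$. The mean value property gives $\avg{\Re f}=1$, so by the triangle inequality
\[
\sqrt{1+b^2}=\big|\avg{\Re f+i\,|\Im f|}\big|\le\avg{|f|}=A(f).
\]
Thus $A(f)\ge1$ and $b\le\sqrt{A(f)^2-1}$. Write $f(s)=1+\sum_{k\ge1}a_ks^k$. For $k\ge1$ we have $\avg{\bar f s^{-k}}=0$, so $a_k=\avg{(f-\bar f)s^{-k}}$ and $|a_k|\le2b(2R)^{-k}$. For $|s|\le R$, it follows that
\[
|f(s)-1|+|sf'(s)|\le2b\sum_{k\ge1}(k+1)2^{-k}=6b.\qedhere
\]
\end{proof}

Theorem \ref{T:One} is now proved. For Remark \ref{R:Contour} we need only check \eqref{E:Contour}. For bounded $s$, the mean field $\E[p_{N,\xi}'/p_{N,\xi}]$ equals $n\big((1+ms)/s+o(1)\big)$. So on the contour $|1+ms|\ge c_1|s|/2$ for large $N$, which keeps $|1+ms|$ bounded below. The contour therefore misses a fixed disk about $-1/m$. This disk contains $n(w_{N,\xi}-\xi)$ for large $N$, so the contour surrounds it.

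\section{Proof of Theorem \ref{T:Many}}
Let $n=N-|\Xi_N|$, so that $n/N\to1$. Fix $\xi\in\Xi_N$ and define $m$, $s$ and $F$ as in \S\ref{S:One}, with this value of $n$. By compactness of $K$ and the uniformity in \eqref{E:Center}, the constants $R,\ep,\eta$ can be chosen independently of $\xi$. We have
\[
p_{N,\Xi_N}(z)=c\,s\,e^{ms}F(s)G(s),\qquad G(s):=\prod_{\xi'\in\Xi_N\setminus\{\xi\}}\Big(1+\frac{s}{n(\xi-\xi')}\Big).
\]
The points of $\Xi_N$ are at Euclidean distances at least $d=\frac12N^{-1/2}$ from one another. Let $\rho_k$ be the distance from $\xi$ to its $k$th nearest neighbor in $\Xi_N$. The disk of radius $3\rho_k/2$ about $\xi$ contains $k$ disjoint disks of radius $d/2$, so $\rho_k\ge d\sqrt k/3$. Hence, on $|s|=2R$,
\[
|G(s)|\le\exp\Big(\frac{2R}n\sum_{k<|\Xi_N|}\frac1{\rho_k}\Big)\le\exp\Big(\frac{24R\,N^{(1+\alpha)/2}}{n}\Big)=1+o(1).
\]
For large $N$, the inequality $A(F)\le1+\eta/2$ therefore implies $A(FG)\le1+\eta$. In that case Step 3, applied to $f=FG$, gives exactly one critical point inside the circle attached to $\xi$. By \eqref{E:Markov}, with $\eta/2$ in place of $\eta$ and $\alpha+\delta<1$ in place of $\delta$, the inequality fails with probability $O(N^{-\alpha-\delta})$, uniformly in $\xi$. Summing over the at most $N^\alpha$ points of $\Xi_N$ proves the theorem. \qed

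\end{document}
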